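\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Diag}{diag}
\DeclareMathOperator{\Ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\adj}{adj}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ext}{{\textstyle\bigwedge}}

\begin{document}
\title[Generalized characters with several marked points]
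{Generalized characters of the symmetric group with several marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The functions on the symmetric group $S(n)$ that are invariant under
conjugation by $S(n-k)$ have an orthogonal basis formed by the entries of
partial traces of irreducible representations. For $k=0$ these are the
irreducible characters. For $k=1$ they are the generalized characters, for
which Strahov proved a Murnaghan--Nakayama type rule. We prove such a rule
for every $k$. Its coefficient is an explicit ordered product over the
diagonals of a skew diagram, in which a $k\times k$ Calogero--Moser matrix
takes the place of the content of the marked box. We also obtain a
Jacobi--Trudi type formula and a Frobenius type formula. The case $k=2$
gives the zonal spherical functions attached to the multiplicity-free
subgroup $S(n-2)\times S(2)$, and a formula for the number of
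$(p,q,n)$-dipoles of any genus.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Preliminaries and formulation of the problem}
Let $\chi^\lambda_\rho$ be the value of the irreducible character
$\chi^\lambda$ of $S(n)$ on permutations of cycle type $\rho$. Three
classical results compute these numbers: the Frobenius formula, the
Jacobi--Trudi formula
$$
s_\lambda=\sum_\rho z_\rho^{-1}\chi^\lambda_\rho\,p_\rho
=\det(h_{\lambda_i-i+j}),
$$
and the Murnaghan--Nakayama rule, which removes a cycle from the permutation
and a border strip from $\lambda$. Our notation for partitions and symmetric
functions is that of \cite{macdonald}.

Strahov \cite{strahov} developed a parallel theory for permutations with one
marked point, that is, for functions invariant under conjugation by
$S(n-1)$. His generalized characters are indexed by pairs
$\mu\subset\lambda$ which differ by one box. Let $x$ be the content of this
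box. Suppose that the cycle of $\pi$ through $n$ contains $a$ other points,
and that the remaining cycles have type $\rho$. The main theorem of
\cite{strahov} can be written as
\begin{equation}\label{StrahovRule}
\Gamma^{\lambda,\mu}(\pi)=\sum_\nu(-1)^{\langle\mu/\nu\rangle}\,
\frac{\prod_{s}(x-c(s))}{\prod_{d}(x-c(d))}\;\chi^\nu_\rho .
\end{equation}
Here $\mu/\nu$ runs over the skew diagrams with $a$ boxes and no $2\times2$
block, $s$ and $d$ run over the sharp corners and the dull boxes of
$\mu/\nu$, and $\langle\mu/\nu\rangle$ is the height. See Section
\ref{Notation} and Remark \ref{RemarkOne}.

Now mark $k$ points, so that only conjugation by $S(n-k)$ is allowed. For
$k\geq2$ the convolution algebra of invariant functions is in general
noncommutative, and the generalized characters become matrices. The proof of
\eqref{StrahovRule} in \cite{strahov} uses a representative of the class of
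$\pi$ which is a product of distinct adjacent transpositions. No such
representative exists once two marked points are sent to unmarked ones. The
problem solved in this paper is to extend \eqref{StrahovRule} to all $k$,
all pairs of diagrams, and all permutations.

\subsection{Summary of results}
\subsubsection{A Murnaghan--Nakayama type rule}
The main result is Theorem \ref{MAIN}. It expresses a generalized character
with $k$ marked points through the ordinary characters $\chi^\nu_\rho$,
where $\rho$ is the type of the unmarked cycles. Only skew diagrams
$\mu/\nu$ without a $(k+1)\times(k+1)$ block contribute. The number $x$ in
\eqref{StrahovRule} is replaced by a $k\times k$ matrix $\LL$ with commuting
operator entries, whose eigenvalues are the contents of $\lambda/\mu$. A
sharp corner of content $c$ contributes $\LL-c$ and a dull box contributes
$(\LL-c)^{-1}$. On a diagonal with $d$ boxes these matrices act in the $d$th
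exterior power. For $k=1$ this is Strahov's theorem.

\subsubsection{Jacobi--Trudi and Frobenius type formulas}
The generating function of the values of a generalized character is a single
determinant with explicit commuting entries (Theorem \ref{JT}). For
comparison, the Jacobi--Trudi type formula of \cite{strahov} for $k=1$ is a
sum of products of determinants. A Frobenius type formula follows (Theorem
\ref{Frobenius}).

\subsubsection{Two marked points}
For $K=S(n-2)\times S(2)$ we compute the zonal spherical functions of the
Gelfand pair $(S(n)\times K,\Diag K)$ (Corollary \ref{CorGelfand}). Apart
from $S(n)$ and $S(n-1)$, this is the only family of multiplicity-free Young
subgroups, see \cite{can}. We also write the genus polynomial of
$(p,q,n)$-dipoles as a sum of $O(n^3)$ terms (Corollary \ref{CorDipole}).

\subsection{Remarks on related works}
\subsubsection{}
The closest earlier result is Strahov's rule, which builds on Greene
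\cite{greene} and uses terminology from Halverson and Ram \cite{halverson}.
Later work on one marked point includes a Stanley--F\'eray--\'Sniady formula
by Scarabotti \cite{scarabotti}, a version for wreath products by Tout
\cite{tout}, and enumerative applications by Jackson and Sloss \cite{js1}.
The last paper treats $(p,q,n)$-dipoles for $q=n-1$, and identifies the
noncommutativity at $k=2$ as the obstacle to general $q$.

\subsubsection{}
For general $k$ the functions studied here are known in the physics
literature as restricted characters. An algorithm which computes them by
multiplying matrices of adjacent transpositions is given in \cite{bekker}. I
do not know of an earlier Murnaghan--Nakayama type rule for any $k\geq2$.

\subsubsection{}
Several ideas in the proof are borrowed. Theorem \ref{JT} is a relative of
the Cherednik--Bazhanov--Reshetikhin formula for transfer matrices
\cite{cherednik2,bazhanov,kazakov}, and the character identity
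\eqref{CharId} behind it goes back to \cite{zelevinsky,cherednik2}.
Proposition \ref{Mult} is the usual multiplicativity of transfer matrices,
transported by the functor of \cite{drinfeld}. Shifting the contents and
passing to a limit is the device of the fusion procedure \cite{cherednik1}.
The operators $H_i$ below are the coefficients of the affine
Knizhnik--Zamolodchikov connection \cite{cherednik3}. Lax matrices built
from spin chain Hamiltonians appear in \cite{mtv,alexandrov}. Determinants
with commuting matrix entries occur in a continuous analogue of our problem,
the computation of correlators of the Itzykson--Zuber integral by Eynard and
Prats Ferrer \cite{eynard}. The contribution of the present paper is to
identify the generalized characters with explicit determinants of this kind,
and to evaluate the resulting coefficients as products over diagonals.

\section{Generalized characters with $k$ marked points}
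\subsection{Young's basis}
Permutations are composed from right to left, $s_{ij}$ is the transposition
of $i$ and $j$, and $s_i=s_{i,i+1}$. The degenerate affine Hecke algebra
$\HH_m$ is generated by $\C[S(m)]$ and commuting elements $x_1,\dots,x_m$,
with the relations
$$
x_{i+1}=s_ix_is_i+s_i,\qquad s_ix_j=x_js_i\quad(j\neq i,i+1).
$$
Symmetric polynomials in $x_1,\dots,x_j$ commute with $S(j)\times S(m-j)$.
The relations also show that
\begin{equation}\label{yi}
y_i=x_i-\sum_{j<i}s_{ji}\qquad\text{satisfy}\qquad wy_iw^{-1}=y_{w(i)}
\quad(w\in S(m)).
\end{equation}

The box $b$ in row $i$ and column $j$ has content $c(b)=j-i$. For a skew
diagram $\lambda/\mu$ with $m$ boxes, let $V^{\lambda/\mu}$ have an
orthonormal basis $v_T$ indexed by the standard tableaux of this shape. Let
$c_T(i)$ be the content of the box of $T$ containing $i$. Young's formulas
$$
x_iv_T=c_T(i)v_T,\qquad s_iv_T=r^{-1}v_T+\sqrt{1-r^{-2}}\;v_{s_iT},
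\qquad r=c_T(i+1)-c_T(i),
$$
make $V^{\lambda/\mu}$ an $\HH_m$-module. For $\mu=\emptyset$ we get the
irreducible representation $V^\lambda$ of the symmetric group, see
\cite{okounkov}.

We regard $\MM(\mu)=\{\mu_i-i:\ i\geq1\}$ as a configuration of particles on
$\mathbb Z$. Adding a box of content $c$ to $\mu$ moves a particle from
$c-1$ to the vacant site $c$.

\subsection{Definition and properties}
Throughout, $n=N+k$ and $k\geq1$. The points $\bar i=N+i$, $1\le i\le k$,
are called \emph{marked}. The group $S(N)$ permutes the unmarked points, and
$S(k)$ permutes the marked ones. For $\lambda\vdash n$, splitting each
tableau after the entry $N$ gives a decomposition of
$\HH_N\otimes\HH_k$-modules
$$
V^\lambda=\bigoplus_{\mu\vdash N,\ \mu\subseteq\lambda}
V^\mu\otimes V^{\lambda/\mu}.
$$
Let $P^\lambda_\mu$ be the projection onto the summand indexed by $\mu$.

\begin{defn}
The \emph{generalized character} indexed by $\mu\subseteq\lambda$ is the
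partial trace
$$
\Gamma^{\lambda,\mu}(\pi)=\Tr_{V^\mu}\bigl(P^\lambda_\mu\,\pi\,
P^\lambda_\mu\bigr)\in\End V^{\lambda/\mu},\qquad\pi\in S(n).
$$
\end{defn}

For $k=1$ this is a number, and it is the generalized character of
\cite[Section 4.1]{strahov}. The following properties come from the
definition, Schur's lemma, and the orthogonality of matrix coefficients.
\begin{itemize}
\item $\Gamma^{\lambda,\mu}(g\pi g^{-1})=\Gamma^{\lambda,\mu}(\pi)$ for
$g\in S(N)$.
\item $\Gamma^{\lambda,\mu}(w\pi w')=w\,\Gamma^{\lambda,\mu}(\pi)\,w'$ for
$w,w'\in S(k)$.
\item The matrix entries of all the $\Gamma^{\lambda,\mu}$ form an
orthogonal basis of the functions on $S(n)$ invariant under conjugation by
$S(N)$.
\item If $C$ is the $S(N)$-conjugacy class of $\pi$, then the sum of the
elements of $C$ acts on $V^\mu\otimes V^{\lambda/\mu}$ as
\begin{equation}\label{ClassSum}
1\otimes\frac{|C|}{\dim\mu}\,\Gamma^{\lambda,\mu}(\pi).
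\end{equation}
\end{itemize}

\subsection{Conjugacy classes}
Start at $\bar i$ and apply $\pi$ until a marked point is reached. Call this
point $\overline{w(i)}$, and let $a_i\geq0$ be the number of unmarked points
visited on the way. Let $\rho$ be the type of the cycles of $\pi$ without
marked points. We call $(w,a,\rho)$ the \emph{type} of $\pi$. Here
$w\in S(k)$, $a=(a_1,\dots,a_k)$, and $|a|+|\rho|=N$. The permutations of a
given type form one $S(N)$-conjugacy class, of size $N!/z_\rho$. The
permutation $w^{-1}\pi$ has type $(e,a,\rho)$.

All values of $\Gamma^{\lambda,\mu}$ are therefore recorded by the
\emph{generalized Schur function}
\begin{equation}\label{DefS}
S^{\lambda,\mu}=\sum_{|a|+|\rho|=N}z_\rho^{-1}\,
\Gamma^{\lambda,\mu}_{(e,a,\rho)}\;t^a\,p_\rho,
\qquad t^a=t_1^{a_1}\cdots t_k^{a_k},
\end{equation}
where $t_1,\dots,t_k$ are indeterminates. For $k=1$ this definition is the
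one in \cite{strahov}.

\section{A Murnaghan--Nakayama type rule for $k$ marked points}
\subsection{Notation}\label{Notation}
Fix $\mu\subseteq\lambda$ as above and put $V=V^{\lambda/\mu}$. Define
operators on $V$, depending rationally on $t=(t_1,\dots,t_k)$, by
$$
H_i=y_i+\sum_{j\neq i}\frac{t_j}{t_j-t_i}\,s_{ij},\qquad1\leq i\leq k.
$$
Define $k\times k$ matrices $\LL$ and $\DD$ by
$$
\LL_{ii}=H_i,\qquad\LL_{ij}=\frac{t_i}{t_i-t_j}\quad(i\neq j),\qquad
\DD=\Diag(t_1,\dots,t_k).
$$
Thus $\LL$ is the Lax matrix of the trigonometric Calogero--Moser system,
with the $H_i$ as momenta. The next statement is proved in Section
\ref{SecResolvent}.

\begin{prop}\label{Lax}
The operators $H_1,\dots,H_k$ commute, and
$$
\det(\LL-u)=\prod_{b\in\lambda/\mu}(c(b)-u).
$$
\end{prop}

Let $\eps$ be one more indeterminate, and let $\BB$ be the commutative
algebra generated by the $H_i$ over $\C(t,\eps)$. For $c\in\mathbb Z$ the
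matrix
$$
Y_c=\LL+\eps-c
$$
is invertible over $\BB$. Let $\one\in\BB^k$ be the column of ones. A matrix
$A$ over $\BB$ induces an endomorphism $\Ext(A)$ of the exterior algebra of
$\BB^k$ over $\BB$. It is the identity in degree $0$. We need three further
operators on this algebra. The operator $\alpha_0$ is the identity, and
\begin{align*}
\alpha_{1}(v_1\wedge\dots\wedge v_d)&=v_1\wedge\dots\wedge v_d\wedge\one,\\
\alpha_{-1}(v_1\wedge\dots\wedge v_d)&=\sum_{j=1}^d(-1)^{j-1}
(\one^\top v_j)\;v_1\wedge\dots\wedge\widehat{v_j}\wedge\dots\wedge v_d .
\end{align*}

Now let $\nu\subseteq\mu$. The boxes of $\mu/\nu$ of content $c$ form its
\emph{diagonal} $c$. Let $d_c$ be their number; then $|d_{c+1}-d_c|\leq1$. A
box $(i,j)$ of $\mu/\nu$ is \emph{dull} if neither $(i+1,j)$ nor $(i,j+1)$
lies in $\mu/\nu$. It is a \emph{sharp corner} if both of them lie in
$\mu/\nu$ and $(i+1,j+1)$ does not. Only the lowest box of a diagonal can be
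of either kind. Put
$$
\eta_c=\begin{cases}
1,&\text{if the diagonal $c$ contains a sharp corner},\\
-1,&\text{if it contains a dull box},\\
0,&\text{otherwise}.
\end{cases}
$$
The \emph{height} $\langle\mu/\nu\rangle$ is the sum of $d_c$ over those $c$
for which the diagonal $c+1$ is the diagonal $c$ moved one row up. For
diagrams without a $2\times2$ block these notions agree with those of
\cite{strahov}.

Finally, set
\begin{equation}\label{DefPhi}
\begin{gathered}
K_c=\alpha_{d_{c+1}-d_c}\;\Ext\bigl(Y_c^{\eta_c}\,\DD\bigr),\\
\varphi_{\mu/\nu}(\eps)=(-1)^{\langle\mu/\nu\rangle}\;
\bigl(\cdots K_{1}K_0K_{-1}\cdots\bigr)(1).
\end{gathered}
\end{equation}
The factor $K_c$ is applied to an element of degree $d_c$ and returns one of
degree $d_{c+1}$. So only finitely many factors act nontrivially, and the
result lies in $\BB$. It depends on $\lambda$ through $\LL$.

\subsection{The formula for the generalized characters}
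\begin{thm}\label{MAIN}
Let $\mu\subseteq\lambda$, $|\mu|=N$ and $|\lambda|=N+k$. For every
$\nu\subseteq\mu$ the function $\varphi_{\mu/\nu}(\eps)$ is regular at
$\eps=0$. Its value $\varphi_{\mu/\nu}$ there is a homogeneous polynomial in
$t$ of degree $|\mu/\nu|$ with coefficients in $\End V^{\lambda/\mu}$. On
permutations of type $(w,a,\rho)$,
\begin{equation}\label{Rule}
\Gamma^{\lambda,\mu}_{(w,a,\rho)}
=w\sum_{\substack{\nu\subseteq\mu\\ \nu\vdash N-|a|}}
\bigl([t^a]\,\varphi_{\mu/\nu}\bigr)\,\chi^\nu_\rho ,
\end{equation}
where $[t^a]$ extracts the coefficient of $t^a$.

If $\mu/\nu$ contains a $(k+1)\times(k+1)$ block, then
$\varphi_{\mu/\nu}=0$. In general $\varphi_{\mu/\nu}$ is the product of the
commuting expressions \eqref{DefPhi} attached to the connected components of
$\mu/\nu$.
\end{thm}

By Proposition \ref{Lax}, one can put $\eps=0$ from the start unless a dull
box of $\mu/\nu$ has the same content as a box of $\lambda/\mu$. In that
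case $\lambda/\mu$ also contains the right and lower neighbours of the dull
box. Hence $\eps$ is never needed for $k\leq2$.

For example, if $\mu/\nu$ is a border strip with contents $b,b+1,\dots,c$,
then
\begin{equation}\label{Ribbon}
\varphi_{\mu/\nu}(\eps)=(-1)^{\langle\mu/\nu\rangle}\;\one^\top
(Y_c^{\eta_c}\DD)\cdots(Y_{b+1}^{\eta_{b+1}}\DD)(Y_b^{\eta_b}\DD)\,\one .
\end{equation}
Take $\lambda=(4,1)$ and $\mu=(2,1)$. Then $s_{12}=1$ and $y_1=y_2=2$, and
\eqref{Ribbon} gives
$$
\varphi_{\mu/\emptyset}
=-\one^\top(\LL-1)^{-1}\DD\,\LL\,\DD\,(\LL+1)^{-1}\DD\,\one
=-\tfrac23(t_1^3+t_2^3)-\tfrac13(t_1^2t_2+t_1t_2^2).
$$
So $\Gamma^{\lambda,\mu}$ equals $-2/3$ at $(1\,2\,3\,4)(5)$ and $-1/3$ at
$(1\,2\,4)(3\,5)$. This can be confirmed in the permutation representation
$\C^5$, where $P^\lambda_\mu$ has entries $\delta_{ij}-1/3$ for $i,j\le3$
and is zero elsewhere.

For a diagram which has no counterpart in \eqref{StrahovRule}, let $k=2$ and
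let $\mu/\nu$ be a $2\times2$ block whose dull box has content $c$. Denote
the contents of $\lambda/\mu$ by $c_1,c_2$. In degree $2$ a matrix acts by
its determinant, and we find
$$
\varphi_{\mu/\nu}=-\frac{t_1t_2(t_1-t_2)^2}{(c_1-c)(c_2-c)}.
$$
In particular, $\Gamma^{(4,2),(2,2)}$ equals $1/3$ at $(1\,2\,5)(3\,4\,6)$
and $-1/6$ at $(1\,2\,3\,5)(4\,6)$.

\begin{rem}\label{RemarkOne}
For $k=1$ we have $\LL=c(\lambda/\mu)=x$, and \eqref{Rule} becomes
\eqref{StrahovRule}. In \cite[Theorem 3.2.1]{strahov} the corners and the
height are those of $\lambda/\nu$, and the box $\lambda/\mu$ is omitted from
the product. The two forms agree. Indeed, if the upper left neighbour of
$\lambda/\mu$ lies in $\mu/\nu$, it is a sharp corner of content $x$, and
both coefficients vanish. Otherwise, adding the box $\lambda/\mu$ raises by
one the exponents of its left and upper neighbours, if these are present in
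$\mu/\nu$. The first contributes a factor $1$. The second contributes a
factor $-1$, and it also raises the height by one.
\end{rem}

\section{Proof of Theorem \ref{MAIN}}
We first compute certain matrix elements $g_r(u)$ of the resolvent of $\LL$.
In Sections \ref{SecHecke}--\ref{SecDet} we show that the coefficients in
\eqref{Rule} are determinants formed from the $g_r(u)$. In Section
\ref{SecProduct} we evaluate these determinants.

\subsection{The resolvent of $\LL$}\label{SecResolvent}
We begin with the first assertion of Proposition \ref{Lax}. Put
$r_{ij}=t_j/(t_j-t_i)$, so that $r_{ij}+r_{ji}=1$. From $[x_1,x_2]=0$ and
\eqref{yi} we get $[y_i,y_j]=(y_j-y_i)s_{ij}$. Therefore
$$
[H_i,H_j]=(r_{ij}+r_{ji}-1)(y_i-y_j)s_{ij}
+\sum_{l\neq i,j}(r_{ij}r_{jl}+r_{il}r_{ji}-r_{il}r_{jl})\,[s_{ij},s_{jl}].
$$
Up to a nonzero factor, the coefficient in the sum is
$t_j(t_l-t_i)-t_i(t_l-t_j)-t_l(t_j-t_i)=0$. So the $H_i$ commute. A
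comparison of entries also gives
\begin{equation}\label{RankOne}
\DD\,(\LL-u-\one\one^\top)=(\LL-u-1)\,\DD .
\end{equation}

Write $[m]=\{1,\dots,m\}$. For $I\subseteq[k]$ define a rational function
$\Omega_I(u)$ with values in $\End V$ by
\begin{equation}\label{DefOmega}
\Omega_{[m]}(u)=\Bigl(\sum_{\sigma\in S(m)}\sigma\Bigr)
\prod_{j=1}^m(x_j-u)^{-1},\qquad
\Omega_{w([m])}(u)=w\,\Omega_{[m]}(u)\,w^{-1}.
\end{equation}
This is consistent because $\Omega_{[m]}$ commutes with $S(m)\times S(k-m)$.
In particular $\Omega_\emptyset=1$. With $\supp a=\{i:a_i>0\}$, put
\begin{equation}\label{Defg}
g_r(u)=\sum_{|a|=r}t^a\,\Omega_{\supp a}(u),\qquad
\tilde h_r(u)=\sum_{j=0}^rg_j(u)\,h_{r-j}.
\end{equation}
Both are $1$ for $r=0$ and $0$ for $r<0$.

\begin{lem}\label{Omega}
\textup{(i)} Each $\Omega_I(u)$ is regular at the points of $\MM(\mu)$.

\textup{(ii)} We have $\Omega_Is_{ij}=\Omega_I$ for distinct $i,j\in I$. If
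$m\notin J$, then
$$
\Omega_{J\cup m}\,(y_m+|J|-u)=\Omega_J+\sum_{j\in J}s_{jm}\Omega_J
=\Omega_J+\sum_{j\in J}\Omega_{(J\setminus j)\cup m}\,s_{jm}.
$$
\end{lem}
\begin{proof}
(i) Decompose $V=\bigoplus_\kappa V^{\kappa/\mu}\otimes V^{\lambda/\kappa}$,
where $|\kappa/\mu|=m$. On a summand, the product in \eqref{DefOmega} is the
scalar $\prod_{b\in\kappa/\mu}(c(b)-u)^{-1}$. By the Pieri rule, the sum
over $S(m)$ annihilates the summand unless $\kappa/\mu$ is a horizontal
strip. A box in row $i$ of a horizontal strip has content greater than
$\mu_i-i$ and, if $i>1$, less than $\mu_{i-1}-(i-1)$. This content is not in
$\MM(\mu)$.

(ii) The first claim is clear. For the second we may conjugate and assume
$J=[m-1]$. Since
$\sum_{\sigma\in S(m)}\sigma=(1+\sum_{j<m}s_{jm})\sum_{\sigma\in S(m-1)}\sigma$,
we have
\begin{equation}\label{OmegaRec}
\Omega_{[m]}\,(x_m-u)=\Bigl(1+\sum_{j<m}s_{jm}\Bigr)\Omega_{[m-1]}.
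\end{equation}
Now substitute $x_m=y_m+\sum_{j<m}s_{jm}$ and use the first claim.
\end{proof}

\begin{prop}\label{Resolvent}
The determinant of $\LL-u$ is as stated in Proposition \ref{Lax}, and
$$
g_r(u)=\one^\top(\LL-u)^{-1}\DD^r\,\one\qquad(r\geq1).
$$
In particular, $g_r(u)$ commutes with $g_{r'}(u')$ for all $r,r',u,u'$.
\end{prop}
\begin{proof}
Put $\theta_j=zt_j/(1-zt_j)$ and $\theta^I=\prod_{j\in I}\theta_j$. Then
\begin{equation}\label{DefG}
G(z;u):=\sum_{r\geq0}g_r(u)z^r=\sum_{I\subseteq[k]}\theta^I\,\Omega_I(u).
\end{equation}
As a function of $z$ this has at most simple poles at the points $1/t_j$, is
bounded at infinity, and equals $1$ at $z=0$. Hence
$G=1+\sum_j\beta_j\theta_j$ with $\beta_j$ independent of $z$. In terms of
the row $\beta=(\beta_1,\dots,\beta_k)$ we have $g_r=\beta\DD^r\one$ for
$r\geq1$. We claim that
\begin{equation}\label{BetaEq}
\beta\,(\LL-u)=\one^\top .
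\end{equation}

Fix $m$, and let $J$ run over the subsets of $[k]\setminus m$. Write
$G=A+\theta_mB$ with $A=\sum_J\theta^J\Omega_J$ and
$B=\sum_J\theta^J\Omega_{J\cup m}$. In this paragraph all functions of $z$
are evaluated at $z=1/t_m$. Comparing the polar and the constant terms of
the two expressions for $G$, we obtain
$$
\beta_m=B,\qquad1+\sum_{j\neq m}\beta_j\theta_j=A-z\,\partial_zB .
$$
At this point $\theta_j=-\LL_{jm}$ for $j\neq m$, and
$H_m=y_m-\sum_{j\neq m}\theta_js_{jm}$. So the $m$th entry of \eqref{BetaEq}
is the identity $B(H_m-u)+z\partial_zB=A$. We have
$z\partial_z\theta^J=\theta^J(|J|+\sum_{j\in J}\theta_j)$ and
$\Omega_{J\cup m}s_{jm}=\Omega_{J\cup m}$ for $j\in J$. Hence
\begin{align*}
B(H_m-u)+z\partial_zB
&=\sum_J\theta^J\,\Omega_{J\cup m}
\Bigl(y_m+|J|-u-\sum_{j\notin J\cup m}\theta_js_{jm}\Bigr)\\
&=\sum_J\theta^J\Bigl(\Omega_{J\cup m}(y_m+|J|-u)
-\sum_{j\in J}\Omega_{(J\setminus j)\cup m}\,s_{jm}\Bigr).
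\end{align*}
This equals $A$ by Lemma \ref{Omega}(ii), which proves \eqref{BetaEq}.

Let $\Delta(u)=\det(\LL-u)$. By \eqref{RankOne} and \eqref{BetaEq},
$$
\Delta(u+1)=\Delta(u)-\one^\top\adj(\LL-u)\,\one=(1-\beta\one)\,\Delta(u).
$$
The factor
$$
1-\beta\one=G(\infty;u)=\sum_I(-1)^{|I|}\Omega_I(u)=1+k/u+O(u^{-2})
$$
does not depend on $t$. So $\partial\Delta/\partial t_i$ satisfies the same
difference equation as $\Delta$. Suppose it is nonzero, of degree $d$ in $u$
and with leading coefficient $C$. Then $d<k$, while the coefficients of
$u^{d-1}$ give $dC=kC$, a contradiction. Thus $\Delta$ is independent of
$t$. Put $t_i=\delta^i$ and let $\delta\to0$. Then $\LL$ tends to a
triangular matrix with diagonal $x_1,\dots,x_k$. Hence
$\Delta(u)=\prod_i(x_i-u)=\prod_{b\in\lambda/\mu}(c(b)-u)$. In particular
$\LL-u$ is invertible, and the formula for $g_r$ follows from
\eqref{BetaEq}.
\end{proof}

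\subsection{Application of the degenerate affine Hecke algebra}
\label{SecHecke}
All modules are finite-dimensional. The \emph{weight space} $M_\gamma$ of an
$\HH_m$-module $M$, for $\gamma\in\C^m$, is the joint generalized eigenspace
of $x_1,\dots,x_m$. The \emph{formal character} $\Ch M$ is the formal sum of
the words $\gamma$ with multiplicities $\dim M_\gamma$. For an
$\HH_{m'}$-module $M'$ put
$$
M\circ M'=\HH_{m+m'}\otimes_{\HH_m\otimes\HH_{m'}}(M\otimes M').
$$
As a representation of $S(m+m')$ this is the usual induced module. It is the
direct sum of the translates $\sigma(M\otimes M')$, one for each coset of
$S(m)\times S(m')$. We use two known facts \cite[Section 5.3]{kleshchev}.
\begin{itemize}
\item[(F1)] $\Ch(M\circ M')$ is the shuffle product of $\Ch M$ and $\Ch M'$.
\item[(F2)] The formal characters of pairwise nonisomorphic irreducible
$\HH_m$-modules are linearly independent.
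\end{itemize}

In Sections \ref{SecHecke}--\ref{SecDet} the letter $\eps$ denotes a number.
Let $V_\eps$ be the module obtained from $V$ by replacing each $x_i$ with
$x_i+\eps$. For now, fix $0<\eps<1$. Call a module \emph{integral} if all
its weights have integer coordinates.

Let $U$ be an integral $\HH_N$-module. Here and in Section \ref{SecRow}, $N$
is arbitrary and $n=N+k$. By (F1), the subspace $U\otimes V_\eps$ of
$U\circ V_\eps$ is the sum of the weight spaces whose first $N$ coordinates
are integers. Let $P$ be the projection onto it along the other weight
spaces. It is a spectral projection for the symmetric polynomials in
$x_1,\dots,x_N$, so it commutes with $\HH_N\otimes\HH_k$. Put
$$
\Gamma_U(\pi)=\Tr_U(P\pi P)\in\End V,
$$
and define $S_U$ by \eqref{DefS} with $\Gamma_U$ in place of
$\Gamma^{\lambda,\mu}$.

Induction is exact, and homomorphisms respect weight spaces. Hence $S_U$ is
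additive on short exact sequences. By (F2), every linear relation between
formal characters of integral modules holds also between the corresponding
$S_U$.

\begin{prop}\label{Mult}
If $U_1$ and $U_2$ are integral, then $S_{U_1\circ U_2}=S_{U_1}S_{U_2}$.
\end{prop}
\begin{proof}
\emph{Step 1: an intertwiner.} Define $\omega\in S(n)$ by $\omega(i)=N+i$
for $i\leq k$ and $\omega(k+j)=j$ for $j\le N$. Let
$f:V_\eps\circ U\to U\circ V_\eps$ be the isomorphism of $S(n)$-modules with
$f(\omega(v\otimes u))=u\otimes v$. Let $\Pi$ be the projection of
$U\circ V_\eps$ onto $U\otimes V_\eps$ along the other translates.

The map $\Pi f:V_\eps\circ U\to U\otimes V_\eps$ clearly commutes with
$S(N)\times S(k)$. It also commutes with the $x_i$. Indeed,
$x_i\sigma-\sigma x_{\sigma^{-1}(i)}$ is a linear combination of
permutations shorter than $\sigma$, and $\omega$ is the longest of the
minimal representatives of the cosets $\sigma(S(k)\times S(N))$.

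The weight spaces of $V_\eps\circ U$ whose first $N$ coordinates are
integers span an $\HH_N\otimes\HH_k$-submodule, of dimension $\dim U\dim V$
by (F1). The surjection $\Pi f$ kills the other weight spaces, so it is an
isomorphism on this submodule. Therefore $\Pi f$ has exactly one
$\HH_N\otimes\HH_k$-linear right inverse. By Frobenius reciprocity there is
a unique $\HH_n$-homomorphism
$$
R_U:U\circ V_\eps\to V_\eps\circ U\quad\text{such that}\quad
\Pi fR_U=1\ \text{ on }U\otimes V_\eps .
$$
As $\Pi fR_U$ preserves weights, it equals $P$. Since
$\sum_{\pi\in S(n)}\pi^{-1}\Pi\pi=N!\,k!$, it follows that
\begin{equation}\label{Average}
fR_U=\frac1{N!\,k!}\sum_{\pi\in S(n)}\pi^{-1}P\pi .
\end{equation}

\emph{Step 2: factorization.} We claim that $R_{U_1\circ U_2}$ is the
composite $R'$ of
$$
U_1\circ U_2\circ V_\eps\xrightarrow{\,1\circ R_{U_2}\,}
U_1\circ V_\eps\circ U_2\xrightarrow{\,R_{U_1}\circ1\,}
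V_\eps\circ U_1\circ U_2 .
$$
Each of these modules is a direct sum of translates, indexed by the triples
$(A_1,A_2,B)$ of sets of positions occupied by $U_1,U_2,V_\eps$. The first
arrow preserves $A_1$ and the second preserves $A_2$. The map $\Pi f$ sees
only the translates in which $B$ is the set of marked points.

Start with $m\in U_1\otimes U_2\otimes V_\eps$. If the first arrow changes
the triple, then $A_2$ acquires a marked point and keeps it, so this term is
killed by $\Pi f$. If only the second arrow changes the triple, then $A_1$
acquires a marked point, with the same result. On the remaining term each
arrow just reorders the tensor factors, by the normalization of $R_{U_i}$.
Hence $\Pi fR'm=m$. By $S(N)$-equivariance this holds on all of
$(U_1\circ U_2)\otimes V_\eps$, and the claim follows from uniqueness.

\emph{Step 3: traces.} Let $W=\C^d$ with $d\geq n$, let $e_1,\dots,e_d$ be
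its basis, and let $X=\Diag(\xi_1,\dots,\xi_d)$. For an $S(m)$-module $M$
let $\mathbb SM$ be the space of $S(m)$-coinvariants of
$W^{\otimes m}\otimes M$. The matrix $X$ acts on it. There is a natural
identification $\mathbb S(M\circ M')=\mathbb SM\otimes\mathbb SM'$, under
which $f$ becomes the exchange of the two factors. Let $\mathcal R_U$ be the
endomorphism of $\mathbb SU\otimes\mathbb SV$ induced by $fR_U$, and put
$$
\mathcal T_U=\Tr_{\mathbb SU}\bigl(\mathcal R_U\,(X\otimes1)\bigr)
\in\End\mathbb SV .
$$
By Step 2, $\mathcal R_{U_1\circ U_2}=\mathcal R_{U_1}\mathcal R_{U_2}$ on
$\mathbb SU_1\otimes\mathbb SU_2\otimes\mathbb SV$. Hence
$\mathcal T_{U_1\circ U_2}=\mathcal T_{U_1}\mathcal T_{U_2}$.

By \eqref{Average}, $\mathcal R_U$ is induced by the operator
$\frac1{N!k!}\sum_\pi\pi\otimes P\pi P$ on
$W^{\otimes n}\otimes U\otimes V$. This operator is unchanged when
multiplied on either side by an element of $S(N)\times S(k)$ acting
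diagonally. So the partial trace may be taken over $W^{\otimes N}\otimes U$,
and $\mathcal T_U$ is induced by
$$
\frac1{N!\,k!}\sum_{\pi\in S(n)}
\Tr_{W^{\otimes N}}\bigl(\pi\,(X^{\otimes N}\otimes1)\bigr)
\otimes\Gamma_U(\pi).
$$
If $\pi$ has type $(w,a,\rho)$, its term in this sum is
$$
p_\rho(\xi)\;(w\otimes w)\,
\bigl(X^{a_1}\otimes\dots\otimes X^{a_k}\otimes\Gamma_U(w^{-1}\pi)\bigr),
$$
and $w\otimes w$ acts trivially on coinvariants. Embed $V$ in $\mathbb SV$
by $v\mapsto e_1\otimes\dots\otimes e_k\otimes v$. We see that
$\mathcal T_U$ preserves $V$, and acts on it as $S_U$ evaluated at
$t_i=\xi_i$, $p_r=p_r(\xi)$. Since $\xi_1,\dots,\xi_k$ and
$p_1(\xi),\dots,p_N(\xi)$ are algebraically independent, the proposition
follows.
\end{proof}

\subsection{Computation of $S_U$ for one row}\label{SecRow}
For integers $b,c$ with $N=c-b+1\geq0$, let $U[b,c]$ be the one-dimensional
$\HH_N$-module on which $S(N)$ acts trivially and $(x_1,\dots,x_N)$ acts as
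$(b,b+1,\dots,c)$.

\begin{prop}\label{Row}
$S_{U[b,c]}=\tilde h_N(c-\eps)$.
\end{prop}
\begin{proof}
Let $U=U[b,c]$. The function $\Gamma_U(\pi)=P\pi P$ is constant on double
cosets of $S(N)$. For $I\subseteq[k]$ with $|I|\leq N$, consider the
permutations which send $\bar i$ to an unmarked point for $i\in I$ and fix
the other marked points. They form one double coset $C_I$. Let $A_I$ be the
value of $\Gamma_U$ on it. Then $A_\emptyset=1$ and $A_{w(I)}=wA_Iw^{-1}$.

Let $1\le m\le\min(N,k)$ and
$\tau=\prod_{j=1}^m(N-m+j,\,\bar j)\in C_{[m]}$. Formula \eqref{yi} in
$\HH_n$ gives
$$
\tau\,x_{N+m}=x_N\,\tau+\sum_{j=1}^m(N,\bar j)\,\tau .
$$
The permutation $(N,\bar m)\tau$ lies in $C_{[m-1]}$, and so does
$(\bar j,\bar m)(N,\bar j)\tau$ for $j<m$. Multiply the identity by $P$ on
both sides. On $U\otimes V_\eps$ the element $x_N$ acts as $c$, and
$x_{N+m}$ acts as the operator $x_m+\eps$ of $V$. Thus
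$$
A_{[m]}\,(x_m+\eps-c)=\Bigl(1+\sum_{j<m}s_{jm}\Bigr)A_{[m-1]}.
$$
Comparison with \eqref{OmegaRec} shows that $A_I=\Omega_I(c-\eps)$. A
permutation of type $(e,a,\rho)$ lies in $C_{\supp a}$, and
$\sum_{\rho\vdash j}z_\rho^{-1}p_\rho=h_j$. The result now follows from
\eqref{Defg}.
\end{proof}

\subsection{The generalized characters as determinants}\label{SecDet}
We return to $N=|\mu|$. The next proposition needs an argument because $\mu$
and $\lambda/\mu$ may have contents in common.

\begin{prop}\label{Limit}
For every $\pi\in S(n)$ we have
$\Gamma_{V^\mu}(\pi)\to\Gamma^{\lambda,\mu}(\pi)$ as $\eps\to0$.
\end{prop}
\begin{proof}
The modules $M(\eps)=V^\mu\circ V_\eps$, $0\leq\eps<1$, have the same
underlying $S(n)$-module, and the $x_i$ depend continuously on $\eps$. Let
$T_0$ be the tableau of shape $\mu$ filled row by row, and let
$\gamma=(c_{T_0}(1),\dots,c_{T_0}(N))$. We claim that the weight spaces of
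$M(0)$ whose weights begin with $\gamma$ have total dimension $\dim V$.

Consider a shuffle, beginning with $\gamma$, of the content words of
standard tableaux $T$ and $T'$ of shapes $\mu$ and $\lambda/\mu$. By (F1) it
suffices to show that its first $N$ letters come from $T$. Suppose instead
that the first letter taken from $T'$ stands at the place of the box $(i,j)$
of $T_0$. Before this place $T$ agrees with $T_0$. So the next box of $T$ is
$(i,j)$ or $(i+1,1)$, and its content is at most $j-i$. The following
letters $j-i+1,\dots,\mu_i-i$ of $\gamma$ must then come from $T'$ as well.
Thus the word of $T'$ begins with $j-i,\dots,\mu_i-i$. These moves take one
particle of $\MM(\mu)$ from $j-i-1$ to the site $\mu_i-i$, which is still
occupied. This contradiction proves the claim.

Choose $\zeta_1,\dots,\zeta_N$ linearly independent over $\mathbb Q$, and
put $\Xi=\sum_{i\le N}\zeta_ix_i$. Take a closed disc around
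$\sum\zeta_i\gamma_i$ which contains no other eigenvalue of $\Xi$ on $M(0)$.
Let $Q_\eps$ be the spectral projection of $\Xi$ on $M(\eps)$ for this disc.
For small $\eps\ge0$ it is continuous in $\eps$, and by the claim its rank
is $\dim V$. Its image contains $v_{T_0}\otimes V$, and so equals this
space.

Let $E_{TT'}\in\C[S(N)]$ act on $V^\mu$ as the matrix units of Young's
basis. For small $\eps>0$ we have $Q_\eps=E_{T_0T_0}P$, since both are the
projection onto $v_{T_0}\otimes V$ along the other weight spaces. Hence
\begin{equation}\label{QTrace}
v_{T_0}\otimes\Gamma_{V^\mu}(\pi)v
=\sum_TQ_\eps E_{T_0T}\,\pi\,(v_T\otimes v),\qquad v\in V.
\end{equation}
The right-hand side is continuous at $\eps=0$. By Frobenius reciprocity
there is a surjective $\HH_n$-homomorphism $M(0)\to V^\lambda$ which is the
identity on $V^\mu\otimes V$. It intertwines $Q_0$ with the spectral
projection of $\Xi$ on $V^\lambda$, which is $E_{T_0T_0}P^\lambda_\mu$.
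Applying it, we see that the right-hand side of \eqref{QTrace} at $\eps=0$
is $v_{T_0}\otimes\Gamma^{\lambda,\mu}(\pi)v$.
\end{proof}

\begin{thm}\label{JT}
Let $\ell\geq\ell(\mu)$. Then
\begin{equation}\label{JTformula}
S^{\lambda,\mu}=\det\Bigl(\tilde h_{\mu_i-i+j}(\mu_i-i)\Bigr)_{1\leq i,j\leq\ell}.
\end{equation}
\end{thm}
\begin{proof}
The entries are defined by Lemma \ref{Omega}(i), and they commute by
Proposition \ref{Resolvent}. We use the identity
\begin{equation}\label{CharId}
\Ch V^\mu=\sum_{\sigma\in S(\ell)}\sgn\sigma\;
\Ch\bigl(U[1-\sigma(1),\mu_1-1]\circ\dots\circ U[1-\sigma(\ell),\mu_\ell-\ell]\bigr),
\end{equation}
in which the terms with some $\mu_i-i+\sigma(i)<0$ are omitted. To verify
it, let $\ell$ particles start at $-1,\dots,-\ell$ and make unit steps to
the right, one particle at a time, with collisions allowed. Record the site
reached at each step. By (F1), the term of $\sigma$ is the sum of the
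records of all processes in which the particle from $-\sigma(i)$ ends at
$\mu_i-i$ for every $i$. If a collision occurs, exchange the subsequent
moves of the first two particles to collide. This involution preserves the
record and reverses the sign. The processes without collisions have
$\sigma=e$, and they are the standard tableaux of shape $\mu$.

By \eqref{CharId} and Propositions \ref{Mult} and \ref{Row}, we have
$S_{V^\mu}=\det\bigl(\tilde h_{\mu_i-i+j}(\mu_i-i-\eps)\bigr)$. Now let
$\eps\to0$ and apply Proposition \ref{Limit}.
\end{proof}

The $(i,j)$ entry in \eqref{JTformula} equals
$\sum_{p\geq-\ell}g_{\mu_i-i-p}(\mu_i-i)\,h_{p+j}$. The Cauchy--Binet
formula and the classical Jacobi--Trudi formula therefore give
\begin{equation}\label{Expansion}
\begin{gathered}
S^{\lambda,\mu}=\sum_{\ell(\nu)\leq\ell}\Phi_{\mu/\nu}(0)\,s_\nu,\\
\Phi_{\mu/\nu}(\eps)=
\det\Bigl(g_{\mu_i-i-\nu_j+j}(\mu_i-i-\eps)\Bigr)_{1\leq i,j\leq\ell}.
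\end{gathered}
\end{equation}
If $\nu_r>\mu_r$ for some $r$, the entries with $j\leq r\leq i$ vanish, and
so does the determinant. Hence only $\nu\subseteq\mu$ contribute.

\subsection{Computation of $\Phi_{\mu/\nu}$}\label{SecProduct}
From now on $\eps$ is again an indeterminate.

\begin{prop}\label{Product}
For $\nu\subseteq\mu$ we have $\Phi_{\mu/\nu}(\eps)=\varphi_{\mu/\nu}(\eps)$.
\end{prop}
\begin{proof}
We first translate the data in \eqref{DefPhi} into the language of
particles. Let $m_c$ and $m'_c$ be the indicators of $c\in\MM(\mu)$ and
$c\in\MM(\nu)$. The diagonal $c$ occupies the rows $i$ with
$$
\#\{p\in\MM(\nu):p\geq c\}<i\leq\#\{q\in\MM(\mu):q\geq c\}.
$$
If it is nonempty, its lowest box has no right neighbour exactly when
$m_c=1$, and has a lower neighbour exactly when $m_{c-1}=1$. Consequently,
\begin{equation}\label{Dictionary}
\begin{gathered}
d_{c+1}-d_c=m'_c-m_c,\qquad\langle\mu/\nu\rangle=\sum_cm_cm'_c\,d_c,\\
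\eta_c=m_{c-1}-m_c\quad\text{if }d_c>0 .
\end{gathered}
\end{equation}

Label the rows of the determinant by $q=\mu_i-i$ and the columns by
$p=\nu_j-j$, and list both in increasing order. Put
$\beta^{(q)}=\one^\top Y_q^{-1}$. By Proposition \ref{Resolvent}, the entry
$(q,p)$ is $\beta^{(q)}\DD^{q-p}\one$ for $p<q$. It is $1$ for $p=q$, and
$0$ for $p>q$.

Let $c\geq-\ell$, $d=d_c$, and $v_1,\dots,v_d\in\BB^k$. Keep the rows
$q\geq c$ and the columns $p\geq c$, and insert on the left the $d$ columns
$(\beta^{(q)}\DD^{q-c}v_j)_{q}$, $1\le j\le d$. The resulting matrix is
square. Its determinant is a linear function $F_c$ of
$v_1\wedge\dots\wedge v_d$. We have $F_{-\ell}(1)=\Phi_{\mu/\nu}(\eps)$, and
$F_c(1)=1$ for large $c$. We claim that, in degree $d=d_c$,
\begin{equation}\label{Step}
F_c=(-1)^{m_cm'_cd}\;F_{c+1}\;\Ext\bigl(Y_{c+1}^{m_c}\DD\bigr)\;
\alpha_{m'_c-m_c}\;\Ext\bigl(Y_c^{-m_c}\bigr).
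\end{equation}
We use \eqref{RankOne} in the form $\DD(Y_c-\one\one^\top)=Y_{c+1}\DD$, and
distinguish four cases.

a) $m_c=m'_c=0$. Then $F_c=F_{c+1}\Ext(\DD)$ by definition.

b) $m_c=0$, $m'_c=1$. The column $p=c$ is the inserted column that would
belong to $v_{d+1}=\one$. Thus $F_c=F_{c+1}\Ext(\DD)\,\alpha_1$.

c) $m_c=1$, $m'_c=0$. The first row is
$(\beta^{(c)}v_1,\dots,\beta^{(c)}v_d,0,\dots,0)$. Expansion along it gives
$F_c=F_{c+1}\Ext(\DD Y_c)\,\alpha_{-1}\Ext(Y_c^{-1})$. The image of
$\alpha_{-1}$ lies in the exterior algebra of $\ker\one^\top$, and on this
kernel $\DD Y_c=Y_{c+1}\DD$.

d) $m_c=m'_c=1$. The first row is
$(\beta^{(c)}v_1,\dots,\beta^{(c)}v_d,1,0,\dots,0)$. For each $j\le d$
subtract $\beta^{(c)}v_j$ times column $d+1$ from column $j$, and expand
along the first row. This gives
$F_c=(-1)^dF_{c+1}\Ext\bigl(\DD(1-\one\beta^{(c)})\bigr)$. Moreover,
$\DD(1-\one\beta^{(c)})=Y_{c+1}\DD Y_c^{-1}$.

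This proves \eqref{Step}. Iterate it, starting from $c=-\ell$. Between the
operators $\alpha$ of the steps $c-1$ and $c$ stands
$\Ext(Y_c^{m_{c-1}-m_c}\DD)$. It acts in degree $d_c$, and so acts trivially
if $d_c=0$. By \eqref{Dictionary} the result is \eqref{DefPhi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
By Lemma \ref{Omega}(i), $\Phi_{\mu/\nu}(\eps)$ is regular at $\eps=0$. By
\eqref{Defg} it is a homogeneous polynomial in $t$ of degree $|\mu/\nu|$.
Proposition \ref{Product} transfers both properties to $\varphi_{\mu/\nu}$.
Comparing the coefficients of $t^ap_\rho$ in \eqref{DefS} and
\eqref{Expansion}, we obtain \eqref{Rule} for $w=e$. The general case
follows from
$\Gamma^{\lambda,\mu}(\pi)=w\,\Gamma^{\lambda,\mu}(w^{-1}\pi)$.

A $(k+1)\times(k+1)$ block gives some $d_c>k$, and the exterior algebra
vanishes in that degree. Finally, the connected components of $\mu/\nu$ are
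separated by empty diagonals. At such a diagonal the product \eqref{DefPhi}
passes through degree $0$. Since all $K_c$ are $\BB$-linear, the product
factors there.
\end{proof}

\section{The generalized Schur functions}
\subsection{The Jacobi--Trudi type formula}
Theorems \ref{MAIN} and \ref{JT} give two expressions for the generalized
Schur function:
$$
S^{\lambda,\mu}=\sum_{\nu\subseteq\mu}\varphi_{\mu/\nu}\,s_\nu
=\det\Bigl(\tilde h_{\mu_i-i+j}(\mu_i-i)\Bigr).
$$
For $k=1$ we have $g_r(u)=t^r/(c(\lambda/\mu)-u)$ when $r\geq1$. So the
functions introduced in \cite{strahov} are the scalar determinants
$$
S^{\lambda,\mu}=\det\Bigl(h_{\mu_i-i+j}+\frac{1}{c(\lambda/\mu)-\mu_i+i}
\sum_{r\geq1}t^r\,h_{\mu_i-i+j-r}\Bigr)_{1\leq i,j\leq\ell}.
$$

\subsection{Frobenius type formula}
\begin{thm}\label{Frobenius}
Let $\ell\geq\ell(\mu)$. The operator $\Gamma^{\lambda,\mu}_{(w,a,\rho)}$ is
the coefficient of $t^az_1^{\mu_1}\cdots z_\ell^{\mu_\ell}$ in
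$$
w\;p_\rho(z_1,\dots,z_\ell)\prod_{i<j}\Bigl(1-\frac{z_j}{z_i}\Bigr)
\prod_{i=1}^\ell\Biggl(\sum_{I\subseteq[k]}\Omega_I(\mu_i-i)
\prod_{m\in I}\frac{z_it_m}{1-z_it_m}\Biggr),
$$
expanded as a power series in $t$.
\end{thm}
\begin{proof}
The classical Frobenius formula reads
$$
p_\rho(z)\prod_{i<j}(1-z_j/z_i)
=\sum_{\ell(\nu)\le\ell}\chi^\nu_\rho\,\det\bigl(z_i^{\nu_j-j+i}\bigr).
$$
Multiply it by $\prod_iG(z_i;\mu_i-i)$, with $G$ as in \eqref{DefG}. The
coefficient of $z^\mu$ on the right becomes
$\sum_\nu\chi^\nu_\rho\,\Phi_{\mu/\nu}(0)$. Now apply Proposition
\ref{Product} and \eqref{Rule}.
\end{proof}

\section{Two marked points}
\subsection{Zonal spherical functions for $S(n-2)\times S(2)$}
Let $k=2$ and $s=s_{12}$, and let $c_1,c_2$ be the contents of
$\lambda/\mu$. The space $V^{\lambda/\mu}$ has dimension $1$ or $2$, and in
the second case $s$ has trace zero. So each irreducible representation of
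$S(n)$ restricts to $K=S(n-2)\times S(2)$ without multiplicities, and
$(S(n)\times K,\Diag K)$ is a Gelfand pair. For each eigenvalue $\pm1$ of
$s$ on $V^{\lambda/\mu}$ put
$$
\Gamma^{\lambda,\mu,\pm}(\pi)
=\Tr\Bigl(\frac{1\pm s}{2}\,\Gamma^{\lambda,\mu}(\pi)\Bigr).
$$
The numbers $\Gamma^{\lambda,\mu,\pm}(\pi)/\dim\mu$ are the values of the
zonal spherical functions at $(\pi,e)$.

These values can be computed with scalars only. Adjoin to
$\mathbb Q(t_1,t_2)$ a symbol $Z$ subject to
\begin{equation}\label{Zsquare}
Z^2=(c_1-c_2)^2(t_1-t_2)^2+4t_1t_2 .
\end{equation}
Evaluate \eqref{DefPhi} with $\eps=0$ and
\begin{equation}\label{LTwo}
\LL=\frac{c_1+c_2}{2}+\frac1{t_1-t_2}
\begin{pmatrix}Z/2&t_1\\-t_2&-Z/2\end{pmatrix}.
\end{equation}
The required inverses exist, because \eqref{Zsquare} gives
$\det(\LL-u)=(c_1-u)(c_2-u)$. Write the result as
$A_{\mu/\nu}+B_{\mu/\nu}Z$, with $A_{\mu/\nu}$ and $B_{\mu/\nu}$ in
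$\mathbb Q(t_1,t_2)$.

\begin{cor}\label{CorGelfand}
We have
$\Gamma^{\lambda,\mu,\pm}_{(s,a,\rho)}=\pm\Gamma^{\lambda,\mu,\pm}_{(e,a,\rho)}$,
and
$$
\Gamma^{\lambda,\mu,\pm}_{(e,a,\rho)}=\sum_{\nu}
[t^a]\bigl(A_{\mu/\nu}\mp(t_1+t_2)B_{\mu/\nu}\bigr)\;\chi^\nu_\rho .
$$
The sum is over the $\nu\subseteq\mu$ such that $\mu/\nu$ has $a_1+a_2$
boxes and no $3\times3$ block.
\end{cor}
\begin{proof}
We have $H_1+H_2=x_1+x_2=c_1+c_2$. So \eqref{LTwo} holds with the operator
$$
Z=(t_1-t_2)(H_1-H_2)=(t_1-t_2)(y_1-y_2)-(t_1+t_2)s .
$$
This operator satisfies \eqref{Zsquare} by Proposition \ref{Lax}. Thus
$\varphi_{\mu/\nu}=A_{\mu/\nu}+B_{\mu/\nu}Z$. The projection $(1\pm s)/2$
has rank one, and $y_1-y_2$ anticommutes with $s$. Hence
$\Tr\bigl(Z(1\pm s)/2\bigr)=\mp(t_1+t_2)$. Now apply Theorem \ref{MAIN}.
\end{proof}

\subsection{Formula for $(p,q,n)$-dipoles}
A $(p,q,n)$-dipole is a rooted loopless map on an orientable surface with
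two vertices, $n$ edges, and a second distinguished edge, which is $p$ steps
from the root edge around the root vertex and $q$ steps from it around the
other vertex. Here $1\leq p,q\leq n-1$. Fix an $n$-cycle $\sigma_p$ with
$\sigma_p^{\,p}(n)=n-1$. By the encoding in \cite{js1}, the number
$d^{p,q}_{n,g}$ of these maps of genus $g$ is the number of $n$-cycles
$\sigma$ such that $\sigma^q(n)=n-1$ and $\sigma\sigma_p$ has $n-2g$ cycles.
Formulas are known for $g\leq2$ \cite{visentin} and for $q=n-1$ \cite{js1},
and there is a recursion in the genus \cite{js2}. The following finite sum
covers all $p$, $q$ and $g$.

\begin{cor}\label{CorDipole}
For $\mu\subseteq\lambda$ with $|\mu|=n-2$ and $|\lambda|=n$, let
$M^{\lambda,\mu}_p=s\,[t_1^{n-p-1}t_2^{p-1}]\varphi_{\mu/\emptyset}$, a
matrix of size at most $2$. Then
$$
\sum_gd^{p,q}_{n,g}\,u^{n-2g}=\frac1{n(n-1)}
\sum_{\substack{\mu\subseteq\lambda\\ \mu_3\leq2}}
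\frac{\dim\lambda}{\dim\mu}\,\Tr\bigl(M^{\lambda,\mu}_qM^{\lambda,\mu}_p\bigr)
\prod_{b\in\lambda}(u+c(b)).
$$
The sum has $O(n^3)$ terms.
\end{cor}
\begin{proof}
If $\pi$ has $r$ cycles, the Frobenius formula and the hook-content formula
give
$$
u^r=\sum_{\lambda\vdash n}\frac{\dim\lambda}{n!}\,\chi^\lambda(\pi)
\prod_{b\in\lambda}(u+c(b)).
$$
The $n$-cycles $\sigma$ with $\sigma^q(n)=n-1$ form the class of type
$(s,(n-q-1,q-1),\emptyset)$, which has $(n-2)!$ elements. By
\eqref{ClassSum},
$$
\sum_\sigma\chi^\lambda(\sigma\sigma_p)=\sum_\mu\frac{(n-2)!}{\dim\mu}
\Tr\bigl(\Gamma^{\lambda,\mu}(\sigma_q)\,\Gamma^{\lambda,\mu}(\sigma_p)\bigr).
$$
By Theorem \ref{MAIN}, $\Gamma^{\lambda,\mu}(\sigma_p)=M^{\lambda,\mu}_p$,
and this vanishes if $\mu_3\geq3$. A partition of $n-2$ with $\mu_3\leq2$
has at most four Frobenius coordinates, with a prescribed sum. So there are
$O(n^3)$ such $\mu$, and each has a bounded number of extensions $\lambda$.
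\end{proof}

\end{document}
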